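\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Exp}{\mathbf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[A short proof of the superdiffusive CLT for the 2d SBE]{A short proof of the superdiffusive Central Limit Theorem for the two-dimensional Stochastic Burgers Equation}
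\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Stochastic Burgers Equation on $\R^2$ is formally invariant under diffusive scaling, yet it is superdiffusive. Cannizzaro, Moulard and Toninelli proved that its diffusion coefficient in the direction of the drift is asymptotic to $(3/2\pi)^{2/3}\lambda^{4/3}(\log t)^{2/3}$, and that after the matching rescaling its semigroup converges, uniformly in time, to that of a linear Stochastic Heat Equation. We give a short and self-contained proof of both results, for every coupling constant $\lambda>0$ and with the same error exponent.

On the time scale $\tau$, our corrector creates only momenta that exceed all those already present by a factor $\log\tau$. With this gap, the sharp constant comes from one elementary angular integral. The derivative of the same integral gives a contraction inequality, which controls all Wiener chaoses at once. Both theorems then follow from a single resolvent estimate.
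\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Singular stochastic PDEs are classified by the way their non-linearity responds to a change of scale. If it fades at small scales, the equation is \emph{subcritical} and is covered by regularity structures \cite{Hai} or paracontrolled calculus \cite{GIP}. If it fades at large scales, the equation is \emph{supercritical} and one expects a Gaussian limit under diffusive scaling. For \emph{critical} equations, power counting does not decide the matter, and logarithmic corrections may appear.

A basic example is the Stochastic Burgers Equation (SBE) on $\R^2$,
\[
\partial_t u=\tfrac12\Delta u+\lambda\,\partial_1u^2+\nabla\cdot\xi\,,
\]
where $\xi$ is an $\R^2$-valued space-time white noise and the coordinates are chosen so that the drift points along the first axis. Van Beijeren, Kutner and Spohn \cite{vBKS} proposed it as a model of driven diffusive systems and predicted that its diffusion coefficient grows like $(\log t)^{2/3}$. This was established, for Laplace transforms and up to diverging corrections, by Yau \cite{Yau} for the asymmetric exclusion process and by De Gaspari and Haunschmid-Sibitz \cite{DGH} for the SBE. The exact asymptotics and the Gaussian scaling limit are due to Cannizzaro, Moulard and Toninelli \cite{CMT}.

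In this work we give a \emph{short proof of the main theorems of \cite{CMT}}, in their full strength. No result of that paper is used, and we include the construction of the process and of its generator.

\subsection{The main results: sharp diffusivity and Gaussian limit}

Fix $\lambda>0$ and a smooth, compactly supported, even, non-negative function $\rho$ of unit mass. Let $\eta$ be a white noise on $\R^2$, with law $\PP$ and independent of $\xi$. The regularised equation is
\begin{equation}\label{e:SBE}
\partial_t u=\tfrac12\Delta u+\lambda\,\partial_1\rho^{*2}*u^2+\nabla\cdot(\rho*\xi)\,,\qquad u_0=\rho*\eta\,.
\end{equation}
Its solution is a stationary Markov process with exponentially decaying spatial correlations (see Section~\ref{s:prelim}). The two-point function and the diffusion matrix are
\[
S(t,x)=\Exp[u_0(0)u_t(x)]\,,\qquad D_{ij}(t)=\frac1t\int_{\R^2}x_ix_j\,\big(S(t,x)-S(0,x)\big)\,\dd x\,.
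\]

\begin{theorem}[{\cite[Theorem 1.1]{CMT}}]\label{t:D}
For all $t>0$ we have $D_{12}(t)=D_{21}(t)=0$ and $D_{22}(t)=1$. For every $\eps>0$, as $t\to\infty$,
\[
D_{11}(t)=C_\eff\,(\log t)^{2/3}+O\big((\log t)^{1/2+\eps}\big)\,,\qquad C_\eff=\Big(\frac3{2\pi}\Big)^{2/3}\lambda^{4/3}\,.
\]
\end{theorem}

This dictates the scaling. For $\tau\ge\ee$, set
\[
\Sigma_\tau=\tau^{1/2}\diag\big((\log\tau)^{1/3},1\big)\,,\qquad u^\tau_t(x)=(\det\Sigma_\tau)^{1/2}\,u_{\tau t}(\Sigma_\tau x)\,,\qquad \rho_\tau=\det\Sigma_\tau\;\rho(\Sigma_\tau\,\cdot)\,.
\]
Then $u^\tau$ solves the analogue of \eqref{e:SBE} with mollifier $\rho_\tau$, coupling constant $\lambda(\log\tau)^{-1/2}$ and bare diffusion matrix $\diag((\log\tau)^{-2/3},1)$. Its invariant law $\PP^\tau$ is the law of $\rho_\tau*\eta$. The limit is the solution of
\begin{equation}\label{e:eff}
\partial_tu^\eff=\tfrac12\nabla\cdot D_\eff\nabla u^\eff+\nabla\cdot\sqrt{D_\eff}\,\xi\,,\qquad D_\eff=\diag(C_\eff,1)\,.
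\end{equation}

\begin{theorem}[{\cite[Theorem 1.3]{CMT}}]\label{t:CLT}
Let $\zeta$ have a law that is absolutely continuous with respect to $\PP$. Start $u^\tau$ from $\rho_\tau*\zeta$ and $u^\eff$ from $\zeta$. For all times $0\le t_1\le\dots\le t_n$ and Schwartz functions $\varphi_1,\dots,\varphi_n$, the vector $(u^\tau_{t_j}(\varphi_j))_{j\le n}$ converges in law to $(u^\eff_{t_j}(\varphi_j))_{j\le n}$ as $\tau\to\infty$.
\end{theorem}

Theorem~\ref{t:CLT} follows from a statement about the semigroups $P^\tau$ and $P^\eff$ of the two processes. Let $\iota_\tau\colon\LL^\theta(\PP^\tau)\to\LL^\theta(\PP)$ be the isometry $(\iota_\tau F)(\eta)=F(\rho_\tau*\eta)$. Write $\Exp^\tau_\zeta$ and $\Exp^\eff_\zeta$ for expectations given the initial conditions $\rho_\tau*\zeta$ and $\zeta$.

\begin{theorem}[{\cite[Theorem 1.4]{CMT}}]\label{t:main}
Let $\theta\in[1,\infty)$. If $\iota_\tau F^\tau\to F$ in $\LL^\theta(\PP)$ as $\tau\to\infty$, then
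\begin{equation}\label{e:main}
\sup_{t\ge0}\big\|\iota_\tau P^\tau_tF^\tau-P^\eff_tF\big\|_{\LL^\theta(\PP)}\longrightarrow0\,.
\end{equation}
If $\iota_\tau F^\tau_j\to F_j$ in every $\LL^\theta(\PP)$, $\theta<\infty$, for $j=1,\dots,n$, then for $0\le t_1\le\dots\le t_n$
\begin{equation}\label{e:fdd}
\Exp^\tau_\zeta\Big[\prod_{j=1}^nF^\tau_j(u^\tau_{t_j})\Big]\longrightarrow\Exp^\eff_\zeta\Big[\prod_{j=1}^nF_j(u^\eff_{t_j})\Big]
\end{equation}
in every $\LL^\theta(\PP(\dd\zeta))$, $\theta<\infty$.
\end{theorem}

\subsection{Relation with the literature}

The study of such models through the resolvent of the generator in Fock space goes back to \cite{LQSY,Yau}. It led to Gaussian limits at weak coupling in \cite{CET,CGT}, and at fixed coupling in \cite{CMT}, which is the work closest to ours. We owe to \cite{CMT} the differential equation for the running diffusivity, the idea of singling out the transitions that create momenta larger than the existing ones, and the form of the ansatz as a geometric series. We also owe to it the observation that the errors involve only the energy in the direction of the drift, and that a factor $1/2$ makes this energy small. The passage from resolvents to semigroups in Section~\ref{s:CLT} is theirs as well.

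Two later papers develop that method. Cannizzaro, Klose and Moulard \cite{CKM} treat general non-linearities, using a version of the ansatz that is truncated in chaos and in Fourier space; our corrector shares these two features. Moulard \cite{Mou} transfers the ansatz to the exclusion process and also proves tightness, which we do not address. Individual estimates below may have counterparts in these papers. Our detailed comparison is with \cite{CMT}, from which we depart in four ways.
\begin{itemize}
\item \emph{A diverging gap between scales.} We create a pair only if its momentum exceeds all existing ones by a factor $\log\tau$, and is smaller than the ultraviolet cut-off by the same factor. This costs only a factor $\log\log\tau$. In return, the mollifier and the old momenta drop out of every integral, and the ansatz is a finite sum. The Replacement Lemma reduces to the first identity in \eqref{e:angle}, and the integral approximations of \cite[Appendix C]{CMT} are not needed.
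\item \emph{One contraction inequality.} The bound \eqref{e:contr} takes the place of the Recursive Replacement Lemma, of the Picard iteration built on it, and of the auxiliary parameter that stabilises this iteration. No decomposition into diagonal and off-diagonal terms is required.
\item \emph{No Green--Kubo formula.} We read $D(t)$ off the variance of a martingale, in the manner of Kipnis and Varadhan \cite{KV}. Time reversal is not used.
\item \emph{Elementary foundations.} Existence, uniqueness and decay of correlations all come from one Gr\"onwall inequality, without Besov spaces or a Feynman--Kac formula. The core property of the generator takes one paragraph.
\end{itemize}
Building correctors scale by scale is also central to the work on diffusion in the curl of the Gaussian free field \cite{CMOW,ABK}. Our proof of the core property is a variant of Carleman's argument for Jacobi matrices; see \cite{HTV,Fal} for related arguments in graded spaces.

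\subsection*{Organization of the paper}
Section~\ref{s:prelim} describes the process and its generator, and outlines the argument. The proof proper occupies Sections~\ref{s:est} and~\ref{s:res}, and its outcome is Theorem~\ref{t:res}. From it we deduce Theorems~\ref{t:CLT} and~\ref{t:main} in Section~\ref{s:CLT}, and Theorem~\ref{t:D} in Section~\ref{s:D}. The appendices prove the two propositions of Section~\ref{s:prelim}.

\subsection*{Notations}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of the complex space $\LL^2(\PP)$, the latter being antilinear in its first argument. The coordinates of $k\in\R^2$ are $k_1,k_2$. Constants in $\lesssim$, $O(\cdot)$ and $C$ may depend on $\lambda$, $\rho$ and the parameters $K$, $\eps$ below. Any other dependence is indicated. We set
\[
m(k)=\int_{\R^2}\rho(x)\,\ee^{-\ii k\cdot x}\,\dd x\,.
\]
This is a real, even Schwartz function with $|m|\le1$ and $m(k)=1+O(|k|^2)$. It is analytic, hence non-zero almost everywhere.

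\subsection{White noise and momentum configurations}

Every $F\in\LL^2(\PP)$ has a chaos expansion $F=\sum_nI_n(f_n)/n!$ with $f_n\in L^2(\R^{2n})$ symmetric \cite[Section 1.1]{Nua}. Following Guichardet \cite{Gui}, we regard the kernels as one function on \emph{configurations}, that is, finite subsets $\alpha$ of $\R^2$. For $\alpha=\{k^1,\dots,k^n\}$, let $\hat F(\alpha)$ be the unitary Fourier transform of $f_n$ at $(k^1,\dots,k^n)$, and let $\dd\alpha=\dd k^1\cdots\dd k^n/n!$. Then $\|F\|^2=\int|\hat F(\alpha)|^2\dd\alpha$. Functions of $\alpha$ act on $\LL^2(\PP)$ by multiplying kernels. The basic ones are
\[
N(\alpha)=\#\alpha\,,\qquad X(\alpha)=\frac12\sum_{p\in\alpha}p_1^2\,,\qquad Y(\alpha)=\frac12\sum_{p\in\alpha}p_2^2\,.
\]
By Mehler's formula, $P^\eff_t$ is the multiplier $\exp(-t(C_\eff X+Y))$.

Since $m\ne0$ almost everywhere, the functions $\rho*h$, $h\in C_c^\infty$, are dense in $L^2(\R^2)$ and in $H^2(\R^2)$. Hence every $F\in\LL^2(\PP)$ is almost surely a function of $\rho*\eta$, and we write $F[u_t]$ for this function evaluated at $u_t$. For the same reason, $\iota_\tau$ is onto.

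An \emph{edge} $e=(\alpha,p,q)$ consists of a configuration $\alpha$, a point $p\in\alpha$ and a vector $q\in\R^2$, with $q$ and $-q$ identified. It starts at $\alpha$ and ends at
\[
\beta=(\alpha\setminus\{p\})\cup\{p/2+q,\;p/2-q\}\,.
\]
The letters $\alpha,p,q,\beta$ always refer in this way to the edge at hand. The edges $e\to\beta$ that end at a given $\beta$ correspond to the unordered pairs $\{k,k'\}\subset\beta$, with $p=k+k'$. The map $(p,q)\mapsto(k,k')$ preserves Lebesgue measure, so
\begin{equation}\label{e:edge}
\int f(e)\,\dd e:=\frac12\int\dd\alpha\sum_{p\in\alpha}\int_{\R^2}f(\alpha,p,q)\,\dd q=\int\dd\beta\sum_{e\to\beta}f(e)\,.
\end{equation}
Indeed, both sides are the integral of $f/2$ over $k$, $k'$ and the remaining configuration.

\section{Preliminaries and roadmap}\label{s:prelim}

\subsection{The regularised equation}

Let $\Gamma_t$ be the kernel of $\ee^{t\Delta/2}$ and $J_t=\lambda\,\Gamma_t*\partial_1\rho^{*2}$. Let $\cF_t$ be generated by $\eta$ and by $\xi$ up to time $t$. A \emph{stationary solution} of \eqref{e:SBE} is a continuous adapted field $u$ such that each $u_t$ has the law of $\rho*\eta$ and
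\begin{equation}\label{e:mild}
u_t=Z_t+\int_0^tJ_{t-t'}*u_{t'}^2\,\dd t'\,,\qquad Z_t=\Gamma_t*\rho*\eta+\int_0^t\Gamma_{t-t'}*\nabla\cdot(\rho*\xi)(\dd t')\,.
\end{equation}
The process studied in \cite{CMT} is of this kind.

\begin{proposition}\label{p:sol}
There is exactly one stationary solution. For every $T>0$, it satisfies $|S(t,x)|\le C_T\,\ee^{-|x|/2}$ for all $t\le T$ and $x\in\R^2$.
\end{proposition}

The proof is in Appendix~\ref{a:sol}. In particular, $D(t)$ is well defined.

\subsection{The generator and its semigroup}

Give the edge $e$ the amplitude
\[
v(e)=-\frac{\ii\lambda}{\pi}\,p_1\,m(p)\,m(p/2+q)\,m(p/2-q)\,,
\]
and define
\begin{equation}\label{e:A}
\widehat{A_+F}(\beta)=\sum_{e\to\beta}v(e)\hat F(\alpha)\,,\qquad
\widehat{A_-F}(\alpha)=-\frac12\sum_{p\in\alpha}\int_{\R^2}\overline{v(e)}\,\hat F(\beta)\,\dd q\,.
\end{equation}
For a set $E$ of edges, $A_\pm^E$ denotes the same operators with $v$ replaced by $v\mathbf 1_E$. The number of edges ending at $\beta$ is $\binom{N(\alpha)+1}2\le N(\alpha)^2$. So Cauchy--Schwarz and \eqref{e:edge} give, for any multiplier $w\ge0$,
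\begin{equation}\label{e:CS}
\|w^{1/2}A_+^EF\|^2\le\int_EN(\alpha)^2\,w(\beta)\,|v(e)|^2\,|\hat F(\alpha)|^2\,\dd e\,.
\end{equation}
Since $\int|v|^2\dd q\lesssim p_1^2m(p)^2\lesssim\min(p_1^2,1)$, it follows that
\begin{equation}\label{e:crude}
\|A_+F\|\lesssim\|NX^{1/2}F\|\qquad\text{and}\qquad\|A_+F\|\lesssim\|N^{3/2}F\|\,.
\end{equation}
Thus $A_+$ is bounded from each chaos to the next, and $A_-=-A_+^*$ there by \eqref{e:edge}. Let $\cD$ be the set of $F$ with finitely many chaos components and $(X+Y)F\in\LL^2(\PP)$.

\begin{proposition}\label{p:gen}
The operator $L=-(X+Y)+A_++A_-$ on $\cD$ is closable. Its closure, also denoted by $L$, generates a strongly continuous contraction semigroup $(P_t)$ on $\LL^2(\PP)$. For $G\in\Dom(L)$,
\begin{equation}\label{e:energy}
\re\langle G,-LG\rangle=\|(X+Y)^{1/2}G\|^2\,,
\end{equation}
and $M^G_t=G[u_t]-G[u_0]-\int_0^t(LG)[u_{t'}]\,\dd t'$ is a martingale. Finally, for $F\in\LL^2(\PP)$ and $t'\le t$, we have $\Exp[F[u_t]\,|\,\cF_{t'}]=(P_{t-t'}F)[u_{t'}]$.
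\end{proposition}

The proof is in Appendix~\ref{a:gen}. So $u$ is a stationary Markov process, and $P_t$ is a contraction on every $\LL^\theta(\PP)$, $1\le\theta\le\infty$. Edges conserve the total momentum, so $P_t$ commutes with translations. We measure increments by the seminorm
\[
V_t(G)=\Exp\big[|G[u_t]-G[u_0]|^2\big]^{1/2}=\big(2\re\langle G,G-P_tG\rangle\big)^{1/2}\le2\|G\|\,.
\]

\begin{lemma}\label{l:apriori}
For $G\in\Dom(L)$ and $\mu,t>0$,
\begin{align}
\|(\mu+X+Y)^{1/2}G\|&\le\|(\mu+X+Y)^{-1/2}(\mu-L)G\|\,,\label{e:apriori}\\
\big|V_t(G)-\sqrt{2t}\,\|(X+Y)^{1/2}G\|\big|&\le t\,\|LG\|\,.\label{e:V}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{e:energy} and Cauchy--Schwarz. For the second, note that $V_t(G)$ and $\Exp[|M^G_t|^2]^{1/2}$ differ by at most $t\|LG\|$. The increments of $M^G$ are stationary and orthogonal, so $\Exp|M^G_t|^2=ct$. Letting $t\to0$ gives $c=\lim V_t(G)^2/t=2\|(X+Y)^{1/2}G\|^2$.
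\end{proof}

\subsection{Heuristics and roadmap}

The proof rests on two identities, valid for $\kappa>0$:
\begin{equation}\label{e:angle}
\int_0^{2\pi}\frac{\dd\vartheta}{\kappa\cos^2\vartheta+\sin^2\vartheta}=\frac{2\pi}{\sqrt\kappa}\,,\qquad
\int_0^{2\pi}\frac{\kappa\cos^2\vartheta\;\dd\vartheta}{(\kappa\cos^2\vartheta+\sin^2\vartheta)^2}=\frac{\pi}{\sqrt\kappa}\,.
\end{equation}
The second is obtained by differentiating the first. Let us explain informally how they enter.

Suppose that modes of frequency $z$ relax with diffusion matrix $\diag(\kappa(z),1)$. When $p$ splits into $p/2\pm q$ with $|q|\gg|p|$, the pair relaxes at rate $\Lambda(q)=\kappa(|q|)q_1^2+q_2^2$. To second order, such splittings add $\frac{\lambda^2}{\pi^2}\int_{|p|<|q|<1}\dd q/\Lambda(q)$ to the diffusivity at $p$. By the first identity, this is self-consistent if
\begin{equation}\label{e:ODE}
-z\,\kappa'(z)=\frac{2\lambda^2}{\pi}\,\kappa(z)^{-1/2}\quad\text{for }0<z<1\,,\qquad\kappa(1)=1\,.
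\end{equation}
We will correct a slowly varying observable $F$ to $s=F+BF+B^2F+\cdots$, where $B$ performs one such splitting.

Up to a factor $\log\log\tau$, every error will be bounded by $\|NX^{1/2}s\|$, while the main term has size $\kappa^{1/2}\|X^{1/2}F\|$. The second identity says that exactly half of the energy of a new pair lies in the first direction. Hence $B$ halves the quadratic form of $\kappa X$. This leaves room to lower the weight, and $B$ is still a contraction for $\kappa^aX$ whenever $a>1/2$. The errors are therefore of order $\kappa^{a/2}\|X^{1/2}F\|$, which is negligible if $a<1$.

\section{Estimates on the generator}\label{s:est}

In this section and the next, $K\ge3$ and $\eps\in(0,1/6)$ are fixed, and $\tau$ exceeds a threshold that depends only on $\lambda,\rho,K,\eps$. We work with the unscaled generator $L$, and set
\[
\mu=1/\tau\,,\qquad\ell=\log\tau\,,\qquad\omega=(\mu+X+Y)^{1/2}\,.
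\]
The solution of \eqref{e:ODE}, extended by $1$ to $z\ge1$, is
\[
\kappa(z)=\Big(1+\frac{3\lambda^2}{\pi}\log_+\frac1z\Big)^{2/3}.
\]
It is a Lipschitz function of $\log z$, and $1\le\kappa(z)\lesssim\ell^{2/3}$ for $z\ge\sqrt\mu$. We put
\[
H=\kappa(\omega)X+Y\,,\qquad\Lambda(q)=\kappa(|q|)q_1^2+q_2^2\ \ge|q|^2\,.
\]

\subsection{Long and steep edges}

We call an edge \emph{long} if $|q|>K\omega(\alpha)$, and \emph{short} otherwise. We call it \emph{steep} if
\[
\ell\,\omega(\alpha)<|q|<1/\ell\,.
\]
As $\ell\ge K$, steep edges are long. For every edge, the parallelogram law gives
\begin{equation}\label{e:par}
X(\beta)=q_1^2+X(\alpha)-p_1^2/4\,,\qquad Y(\beta)=q_2^2+Y(\alpha)-p_2^2/4\,.
\end{equation}
In particular $H(\beta)\ge|q|^2$ and $\omega(\beta)^2\ge|q|^2+\omega(\alpha)^2/2$.

\begin{lemma}\label{l:geom}
At most one long edge ends at any given configuration. On a steep edge,
\begin{gather*}
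|v(e)|^2=\big(1+O(\ell^{-1})\big)\frac{\lambda^2}{\pi^2}\,p_1^2\,,\qquad\kappa(\omega(\beta))=\big(1+O(\ell^{-1})\big)\kappa(|q|)\,,\\
H(\beta)=\big(1+O(\ell^{-1})\big)\Lambda(q)\,,\qquad\kappa(\omega(\beta))X(\beta)=\kappa(|q|)q_1^2+O(\ell^{-1})\Lambda(q)\,.
\end{gather*}
\end{lemma}

\begin{proof}
The points of $\alpha$ have norm at most $\sqrt2\,\omega(\alpha)$. On a long edge, the two new points have norm greater than $(3-1/\sqrt2)\,\omega(\alpha)>\sqrt2\,\omega(\alpha)$. They are therefore the two largest points of $\beta$, and this determines the edge.

On a steep edge, the three arguments of $m$ in $v(e)$ are $O(\ell^{-1})$, which gives the first estimate. By \eqref{e:par}, the quantities $X(\beta)-q_1^2$, $Y(\beta)-q_2^2$ and $\omega(\beta)^2-|q|^2$ are all $O(\ell^{-2}|q|^2)$. In particular $\kappa(\omega(\beta))=\kappa(|q|)+O(\ell^{-2})$. The other estimates follow, since $1\le\kappa(|q|)\lesssim\ell$ and $|q|^2\le\Lambda(q)$.
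\end{proof}

\subsection{The corrector and the contraction inequality}

Define $B=H^{-1}A_+^{\mathrm{steep}}$. By Lemma~\ref{l:geom}, the sum in \eqref{e:A} now has at most one term:
\begin{equation}\label{e:B}
\widehat{BG}(\beta)=\frac{v(e)}{H(\beta)}\,\hat G(\alpha)\quad\text{if a steep edge $e$ ends at $\beta$}\,,
\end{equation}
and $\widehat{BG}(\beta)=0$ otherwise. Hence \eqref{e:edge} gives, for every multiplier $w\ge0$, the identity
\begin{equation}\label{e:T}
\|w^{1/2}BG\|=\|(\cT w)^{1/2}G\|\,,\qquad
\cT w(\alpha):=\frac12\sum_{p\in\alpha}\int_{\ell\omega(\alpha)<|q|<1/\ell}\frac{|v(e)|^2\,w(\beta)}{H(\beta)^2}\,\dd q\,.
\end{equation}
We need $\cT w$ for three choices of $w$.

\begin{lemma}\label{l:T}
For every $a\in(0,1]$,
\begin{align}
\cT1&\lesssim X/\omega^2\,,\label{e:T1}\\
\big|\cT H-(\kappa(\omega)-1)X\big|&\lesssim X\log\ell\,,\label{e:TH}\\
\cT\big(\kappa(\omega)^aX\big)&\le\frac{1+C/\ell}{2a}\;\kappa(\omega)^aX\,.\label{e:contr}
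\end{align}
\end{lemma}

\begin{proof}
For \eqref{e:T1}, use $|v|\lesssim|p_1|$, $H(\beta)\ge|q|^2$ and $\int_{|q|>\omega}|q|^{-4}\dd q=\pi/\omega^2$.

For the other two bounds we may assume that $\omega=\omega(\alpha)<1$, since otherwise both left-hand sides vanish. Let $I=\{z:\ell\omega<z<1/\ell\}\subset(\omega,1)$. Lemma~\ref{l:geom}, polar coordinates, the first identity in \eqref{e:angle} and \eqref{e:ODE} give
\[
\cT H=\big(1+O(\ell^{-1})\big)X\,\frac{\lambda^2}{\pi^2}\int_{|q|\in I}\frac{\dd q}{\Lambda(q)}=\big(1+O(\ell^{-1})\big)X\int_I\big(-\kappa'(z)\big)\,\dd z\,.
\]
Over all of $(\omega,1)$, the last integral would equal $\kappa(\omega)-1\lesssim\ell$. The omitted set has $\dd z/z$-measure at most $2\log\ell$, and $z\kappa'(z)$ is bounded. This proves \eqref{e:TH}.

In the same way, now using both identities in \eqref{e:angle},
\begin{align*}
\cT\big(\kappa(\omega)^aX\big)&\le\Big(1+\frac C\ell\Big)X\,\frac{\lambda^2}{\pi^2}\int_{|q|\in I}\kappa(|q|)^{a-1}\,\frac{\kappa(|q|)q_1^2+C\ell^{-1}\Lambda(q)}{\Lambda(q)^2}\,\dd q\\
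&\le\Big(1+\frac{C'}\ell\Big)\frac X2\int_\omega^1\kappa(z)^{a-1}\big(-\kappa'(z)\big)\,\dd z\,.
\end{align*}
The last integral equals $(\kappa(\omega)^a-1)/a$, and \eqref{e:contr} follows.
\end{proof}

\subsection{The remaining edges}

Let $\flat$ be the set of edges that are not steep, so that $A_+=HB+A_+^\flat$.

\begin{lemma}\label{l:rest}
For $G\in\cD$,
\[
\|\omega^{-1}A_+^\flat G\|\lesssim\sqrt{\log\ell}\;\|NX^{1/2}G\|\,,\qquad\|\omega^{-1}A_-^{\mathrm{short}}G\|\lesssim\|NX^{1/2}G\|\,.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{e:CS} with $w=\omega^{-2}$. Indeed, for fixed $\alpha$ and $p$, the integral of $|v|^2/\omega(\beta)^2$ over non-steep $q$ is at most a constant times
\[
p_1^2\,\bigg(\int_{|q|\le\ell\omega(\alpha)}\frac{\dd q}{|q|^2+\omega(\alpha)^2}+\int_{1/\ell\le|q|\le1}\frac{\dd q}{|q|^2}+\int_{\R^2}m(p/2+q)^2\,\dd q\bigg)\lesssim p_1^2\log\ell\,.
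\]
For the second, the short edges starting at $\alpha$ have total measure $O(N(\alpha)\omega(\alpha)^2)$. Cauchy--Schwarz in \eqref{e:A}, followed by \eqref{e:edge}, gives
\[
\|\omega^{-1}A_-^{\mathrm{short}}G\|^2\lesssim\int N(\alpha)\,p_1^2\,|\hat G(\beta)|^2\,\dd e\le\int N(\beta)\,|\hat G(\beta)|^2\sum_{\{k,k'\}\subset\beta}(k_1+k_1')^2\,\dd\beta\,.
\]
The last sum is at most $4N(\beta)X(\beta)$.
\end{proof}

\section{The resolvent and its approximation}\label{s:res}

We say that $F\in\LL^2(\PP)$ is \emph{$K$-slow} if $\hat F$ vanishes outside $\{N\le K,\ \omega\le K\sqrt\mu\}$. The next theorem says that $L$ acts on slow observables as $-H$ does. Neither its constant nor the threshold on $\tau$ depends on $F$.

\begin{theorem}\label{t:res}
Let $F$ be $K$-slow and let $r=(\mu-L)^{-1}(\mu+H)F$. Then
\[
\sqrt\mu\,\|r-F\|+\Big|\,\|(X+Y)^{1/2}r\|-\|H^{1/2}F\|\,\Big|\lesssim\ell^{1/6+\eps}\,\|X^{1/2}F\|\,.
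\]
\end{theorem}

\begin{proof}
Consider the ansatz
\[
s=\sum_{j\ge0}B^jF\,.
\]
The operator $B$ is bounded, by \eqref{e:T1}. A steep edge multiplies $\omega$ by more than $\ell$ and ends in $\{\omega<1\}$, while $\omega\ge\sqrt\mu$ everywhere. So the sum is finite, $s\in\cD$, and $s=F+Bs$. At the end of a long edge we have $\omega(\beta)>K\sqrt\mu$, and therefore
\begin{equation}\label{e:vanish}
\hat F(\beta)=0\quad\text{whenever a long edge ends at }\beta\,.
\end{equation}
We set
\[
\cE=\|NX^{1/2}s\|\,,\qquad W=H-X-Y-\cT H\,.
\]
Note that $\|X^{1/2}s\|\le\cE$, and that $|W|\lesssim X\log\ell$ by \eqref{e:TH}.

\medskip\noindent\emph{Step 1: the size of $\cE$.}
Take $a=1/2+\eps$. For large $\tau$, the factor in \eqref{e:contr} is at most $(1+\eps)^{-1}$. Since $N\le K+j$ on the support of the kernel of $B^jF$, iterating \eqref{e:T} and \eqref{e:contr} yields
\begin{equation}\label{e:E}
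\cE\le\sum_{j\ge0}(K+j)\,(1+\eps)^{-j/2}\,\big\|(\kappa(\omega)^aX)^{1/2}F\big\|\lesssim\ell^{1/6+\eps/3}\,\|X^{1/2}F\|\,.
\end{equation}

\medskip\noindent\emph{Step 2: the norms of $s$.}
By \eqref{e:T} and \eqref{e:T1},
\begin{equation}\label{e:sL2}
\sqrt\mu\,\|s-F\|=\sqrt\mu\,\|Bs\|\lesssim\cE\,.
\end{equation}
By \eqref{e:vanish}, the kernels of $F$ and $Bs$ have disjoint supports. So \eqref{e:T} gives $\langle s,Hs\rangle=\langle F,HF\rangle+\langle s,(\cT H)s\rangle$, that is, $\langle s,(X+Y)s\rangle=\langle F,HF\rangle-\langle s,Ws\rangle$. Hence
\begin{equation}\label{e:sH1}
\Big|\,\|(X+Y)^{1/2}s\|-\|H^{1/2}F\|\,\Big|\le|\langle s,Ws\rangle|^{1/2}\lesssim\sqrt{\log\ell}\;\cE\,.
\end{equation}

\medskip\noindent\emph{Step 3: the equation for $s$.}
Let $e$ be a long edge. It is the only long edge ending at $\beta$. By \eqref{e:vanish} and \eqref{e:B}, $\hat s(\beta)$ therefore equals $v(e)\hat s(\alpha)/H(\beta)$ if $e$ is steep, and $0$ if it is not. Inserting this in \eqref{e:A}, we find $A_-^{\mathrm{long}}s=-(\cT H)s$. Moreover $A_+s=H(s-F)+A_+^\flat s$. Adding up the terms of $L$,
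\[
Ls+HF=Ws+A_+^\flat s+A_-^{\mathrm{short}}s\,.
\]
Lemma~\ref{l:rest} and the bound $|W|/\omega\lesssim X^{1/2}\log\ell$ now give
\begin{equation}\label{e:resid}
\|\omega^{-1}(Ls+HF)\|\lesssim\cE\log\ell\,.
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
We have $(\mu-L)(s-r)=\mu(s-F)-(Ls+HF)$. By \eqref{e:apriori}, \eqref{e:sL2} and \eqref{e:resid},
\[
\|\omega(s-r)\|\lesssim\cE\log\ell\,.
\]
Since $\omega$ dominates both $\sqrt\mu$ and $(X+Y)^{1/2}$, the bounds \eqref{e:sL2} and \eqref{e:sH1} hold with $r$ in place of $s$ and with $\cE\log\ell$ on the right. The theorem follows from \eqref{e:E}.
\end{proof}

\section{The Central Limit Theorem}\label{s:CLT}

We use the Trotter--Kato theorem in the following form \cite[Theorem III.4.8]{EN}. Consider strongly continuous contraction semigroups on a Banach space, with generators $L_n$ and $L_\infty$. If $(1-L_n)^{-1}\to(1-L_\infty)^{-1}$ strongly, then the semigroups converge strongly, uniformly on bounded time intervals.

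\begin{proof}[Proof of Theorem~\ref{t:main}]
The field $\eta_\tau=(\det\Sigma_\tau)^{1/2}\eta(\Sigma_\tau\,\cdot)$ is a white noise, and $u^\tau_0=\rho_\tau*\eta_\tau$. The map $(UF)(\eta)=F(\eta_\tau)$ is an invertible isometry of each $\LL^\theta(\PP)$, and
\[
Q^\tau_t:=\iota_\tau P^\tau_t\iota_\tau^{-1}=U^{-1}P_{\tau t}U
\]
has generator $L^\tau=\tau U^{-1}LU$. On kernels, $\widehat{UF}(\alpha)=(\det\Sigma_\tau)^{N(\alpha)/2}\hat F(\Sigma_\tau\alpha)$. Consequently $\tau U^{-1}XU=\ell^{-2/3}X$ and $\tau U^{-1}YU=Y$.

\medskip\noindent\emph{Part I: resolvents.}
Let $\hat F$ vanish outside $\{N\le K,\ 1+X+Y\le K^2\}$ for some $K\ge3$. Then $UF$ is $K$-slow. With $H^\tau=\tau U^{-1}HU$, Theorem~\ref{t:res} applied to $UF$ gives
\[
\big\|(1-L^\tau)^{-1}(1+H^\tau)F-F\big\|\lesssim\tau^{1/2}\ell^{1/6+\eps}\|X^{1/2}UF\|=\ell^{\eps-1/6}\|X^{1/2}F\|\longrightarrow0\,.
\]
On the support of $\hat F$ we have $H^\tau=\ell^{-2/3}\kappa(z)X+Y$ with $z\in[\tau^{-1/2},K\tau^{-1/2}]$. Since $\ell^{-2/3}\kappa(z)\to C_\eff$ uniformly in that range, $H^\tau F\to(C_\eff X+Y)F$. The operators $(1-L^\tau)^{-1}$ are contractions, and the functions $(1+C_\eff X+Y)F$ of the above form are dense. Hence $(1-L^\tau)^{-1}\to(1+C_\eff X+Y)^{-1}$ strongly.

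\medskip\noindent\emph{Part II: semigroups.}
By Trotter--Kato, $Q^\tau_tF\to P^\eff_tF$ in $\LL^2(\PP)$ for every $F$, uniformly on each interval $[0,T]$. Both semigroups fix constants, so to treat large times we may assume that $F$ has mean zero. Then
\[
\limsup_{\tau\to\infty}\,\sup_{t\ge T}\|Q^\tau_tF-P^\eff_tF\|\le\lim_{\tau\to\infty}\|Q^\tau_TF\|+\|P^\eff_TF\|=2\|P^\eff_TF\|\,.
\]
This tends to $0$ as $T\to\infty$, because $C_\eff X+Y>0$ for almost every non-empty configuration. So the convergence is uniform in $t\ge0$.

If $F$ is bounded, then $|Q^\tau_tF-P^\eff_tF|\le2\|F\|_\infty$, and the uniform convergence holds in every $\LL^\theta(\PP)$ with $\theta<\infty$. Bounded functions are dense in $\LL^\theta(\PP)$, and both semigroups are contractions there. This gives \eqref{e:main}.

\medskip\noindent\emph{Part III: several times.}
Let $G_j=\iota_\tau F^\tau_j$. By the Markov property, the left-hand side of \eqref{e:fdd} equals
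\[
Q^\tau_{t_1}\Big(G_1\,Q^\tau_{t_2-t_1}\big(G_2\cdots Q^\tau_{t_n-t_{n-1}}G_n\big)\Big)(\zeta)\,,
\]
and the right-hand side has the same form. Convergence in all the spaces $\LL^\theta(\PP)$, $\theta<\infty$, is preserved under products by H\"older's inequality, and under $Q^\tau_t$ by \eqref{e:main}. This proves \eqref{e:fdd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:CLT}]
For real $y_1,\dots,y_n$, apply \eqref{e:fdd} to $F^\tau_j(u)=\exp(\ii y_ju(\varphi_j))$. The hypothesis holds because $\rho_\tau*\varphi_j\to\varphi_j$ in $L^2(\R^2)$. The conditional characteristic functions are bounded by $1$ and converge in $\PP$-probability. So their integrals against any law that is absolutely continuous with respect to $\PP$ converge too.
\end{proof}

\section{The asymptotics of the diffusion matrix}\label{s:D}

We recover $D(t)$ from the increments of very spread-out linear observables.

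\begin{proof}[Proof of Theorem~\ref{t:D}]
Let $h$ be a real Schwartz function with $\|h\|_{L^2}=1$ whose unitary Fourier transform $\hat h$ has compact support. Write $\pi_h(\dd k)=|\hat h(k)|^2\dd k$. We can choose $h$ so that this probability measure concentrates as closely as we wish on $\{\nu,-\nu\}$, for any given unit vector $\nu$.

Put $h_\delta=\delta h(\delta\,\cdot)$ and $F_\delta=\eta(\rho*h_\delta)$, so that $F_\delta[u_t]=u_t(h_\delta)$. The autocorrelation of $h_\delta$ is $\int\cos(\delta k\cdot x)\,\pi_h(\dd k)$. By translation invariance, Taylor's formula and Proposition~\ref{p:sol}, as $\delta\to0$ with $t$ and $h$ fixed,
\begin{equation}\label{e:Taylor}
V_t(F_\delta)^2=2\int\big(S(0,x)-S(t,x)\big)\,\dd x+t\delta^2\int k\cdot D(t)k\;\pi_h(\dd k)+O_{t,h}(\delta^4)\,.
\end{equation}
The kernel of $F_\delta$ is $m(k)\,\delta^{-1}\hat h(k/\delta)$, carried by one-point configurations. Hence
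\begin{equation}\label{e:Fdelta}
\frac{2\|X^{1/2}F_\delta\|^2}{\delta^2}\to\int k_1^2\,\dd\pi_h\,,\qquad\frac{2\|Y^{1/2}F_\delta\|^2}{\delta^2}\to\int k_2^2\,\dd\pi_h\,,\qquad\|(X+Y)F_\delta\|=O_h(\delta^2)\,.
\end{equation}

\medskip\noindent\emph{Step 1: the trivial entries.}
Since $\cD$ is a core and $A_-F_\delta=0$, we have $F_\delta\in\Dom(L^*)$ and
\[
LF_\delta=-(X+Y)F_\delta+A_+F_\delta\,,\qquad L^*F_\delta=-(X+Y)F_\delta-A_+F_\delta\,.
\]
The second derivative of $t\mapsto\langle F_\delta,P_tF_\delta\rangle$ is $\langle L^*F_\delta,P_tLF_\delta\rangle$. So \eqref{e:crude} gives
\[
\Big|V_t(F_\delta)^2-2t\|(X+Y)^{1/2}F_\delta\|^2\Big|\lesssim t^2\Big(\|X^{1/2}F_\delta\|^2+\|(X+Y)F_\delta\|^2\Big)\,.
\]
In particular $V_t(F_\delta)\to0$, so the first term on the right of \eqref{e:Taylor} vanishes. Divide by $t\delta^2$, let $\delta\to0$, and then let $\pi_h$ concentrate on $\pm\nu$. We obtain $|\nu\cdot(D(t)-\mathrm{Id})\nu|\lesssim t\nu_1^2$ for every unit vector $\nu$. As $D(t)$ is symmetric, this forces $D_{22}(t)=1$ and $D_{12}(t)=D_{21}(t)=0$.

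\medskip\noindent\emph{Step 2: the entry $D_{11}$.}
Fix a large $\tau$. For small $\delta$, the observable $F=F_\delta$ is $3$-slow. Let $r$ be as in Theorem~\ref{t:res}, so that $Lr=\mu(r-F)-HF$. By \eqref{e:V} and $V_\tau(r-F)\le2\|r-F\|$,
\[
\Big|V_\tau(F)-\sqrt{2\tau}\,\|(X+Y)^{1/2}r\|\Big|\le3\|r-F\|+\tau\|HF\|\,.
\]
Theorem~\ref{t:res} turns this into
\[
\Big|\tau^{-1/2}V_\tau(F)-\sqrt2\,\|H^{1/2}F\|\Big|\lesssim\ell^{1/6+\eps}\|X^{1/2}F\|+\sqrt\tau\,\|HF\|\,.
\]
As $\delta\to0$, we have $\|HF\|=O_{\tau,h}(\delta^2)$, and $\kappa(\omega)\to\kappa(\tau^{-1/2})$ uniformly on the support of $\hat F$. Divide by $\delta$ and let $\delta\to0$, using \eqref{e:Taylor} and \eqref{e:Fdelta}. Then let $\pi_h$ concentrate on $\pm(1,0)$. The result is
\[
\Big|D_{11}(\tau)^{1/2}-\kappa(\tau^{-1/2})^{1/2}\Big|\lesssim\ell^{1/6+\eps}\,.
\]
Since $\kappa(\tau^{-1/2})=\big(1+\frac{3\lambda^2}{2\pi}\ell\big)^{2/3}=C_\eff\,\ell^{2/3}+O(1)$, the theorem follows.
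\end{proof}

\appendix

\section{The regularised equation: proofs}\label{a:sol}

In this appendix we fix $T>0$, allow constants to depend on it, and write $\|\cdot\|_2$ for the norm in $L^2$ of the underlying probability space. For $t\le T$,
\begin{equation}\label{e:J}
|J_t(x)|+|\Gamma_t*\rho(x)|\lesssim\ee^{-2|x|}\,.
\end{equation}
The function $f_R(y)=\min(y^2,R^2)$ is $2R$-Lipschitz. For centred Gaussian variables $g$ of bounded variance, there is $c>0$ such that
\begin{equation}\label{e:tail}
\|g^2-f_R(g)\|_2\lesssim\ee^{-cR^2}\qquad\text{for all }R>0\,.
\end{equation}
Truncation thus costs $\ee^{-cR^2}$, while Gr\"onwall's inequality loses only $\ee^{CR}$. The next lemma records this classical trade-off.

\begin{lemma}\label{l:Gronwall}
Let $x_0\in\R^2$ and $\delta>0$. Let $d\colon[0,T]\times\R^2\to[0,C_0]$ be measurable, and suppose that for all $t$, $x$ and $R>0$
\begin{equation}\label{e:Gronwall}
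d_t(x)\le\delta\,\ee^{|x-x_0|}+\int_0^t|J_{t-t'}|*\big(2R\,d_{t'}+C_0\ee^{-cR^2}\big)(x)\,\dd t'\,.
\end{equation}
Then $d_t(x_0)\le C\sqrt\delta$ for $t\le T$, with $C$ independent of $x_0$ and $\delta$.
\end{lemma}

\begin{proof}
We may assume $\delta<1$. Let $y(t)$ be the supremum of $\ee^{-|x-x_0|}d_{t'}(x)$ over $x\in\R^2$ and $t'\le t$. By \eqref{e:J}, $y(t)\lesssim\delta+\ee^{-cR^2}+R\int_0^ty$. Hence $y(T)\lesssim(\delta+\ee^{-cR^2})\ee^{CR}$. Choose $R$ so that $\ee^{-cR^2}=\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sol}]
\emph{Uniqueness.} Let $u$ and $u'$ be stationary solutions, and $d_t(x)=\|u_t(x)-u'_t(x)\|_2$. By \eqref{e:tail}, $\|u^2-u'^2\|_2\le2Rd+C_0\ee^{-cR^2}$ at every point. So \eqref{e:mild} gives \eqref{e:Gronwall} for every $\delta>0$, and $d=0$.

\medskip\noindent\emph{Decay.} Let $\cG$ be generated by $\xi$ and by the restriction of $\eta$ to the complement of the support of $\rho$. Put $d_t(x)=\|u_t(x)-\Exp[u_t(x)|\cG]\|_2$. The variable $u_0(0)=\eta(\rho)$ is centred and independent of $\cG$, so $|S(t,x)|\lesssim d_t(x)$. Conditional expectation is the best $\cG$-measurable approximation in $L^2$. Thus, at every point,
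\[
\big\|u^2-\Exp[u^2|\cG]\big\|_2\le\big\|u^2-f_R(\Exp[u|\cG])\big\|_2\le2Rd+C_0\ee^{-cR^2}\,.
\]
By \eqref{e:J}, $\|Z_t(x)-\Exp[Z_t(x)|\cG]\|_2\lesssim\ee^{-|x|}\le\ee^{-|x_0|}\ee^{|x-x_0|}$. So \eqref{e:mild} gives \eqref{e:Gronwall} with $\delta=C\ee^{-|x_0|}$, and $|S(t,x_0)|\lesssim\ee^{-|x_0|/2}$.

\medskip\noindent\emph{Existence.} We use a Galerkin approximation, as in \cite{CGT}. For an integer $M\ge1$, let $\eta^M,\xi^M$ be the $M\Z^2$-periodic noises that agree with $\eta,\xi$ on $[-M/2,M/2)^2$. Let $\Pi$ be the orthogonal projection of the real space $L^2(\R^2/M\Z^2)$ onto the frequencies $|k|\le M$. On its finite-dimensional range, consider
\[
\dd w=\big(\tfrac12\Delta w+\Phi(w)\big)\dd t+\Pi\nabla\cdot\xi^M(\dd t)\,,\qquad w_0=\Pi\eta^M\,,\qquad\Phi(w)=\lambda\,\Pi\,\partial_1\rho*(\rho*w)^2\,.
\]
Let $(\psi_j)$ be the orthonormal basis of sines and cosines. Integration by parts gives
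\[
\int w\,\Phi(w)=0\,,\qquad\operatorname{div}\Phi(w)=-\lambda\int(\rho*w)\,\partial_1\sum_j(\rho*\psi_j)^2=0\,,
\]
the sum over $j$ being constant in space. The first identity rules out explosion. Together they show that the generator of $w$, applied to any function in $C_c^\infty$, has mean zero under the standard Gaussian measure. For a non-explosive diffusion with smooth coefficients, this implies that the measure is invariant (Echeverr\'ia's theorem, \cite[Theorem 4.9.17]{EK}). So for each $t$ the field $u^M_t=\rho*w_t$ has the law of $\Pi\rho*\eta^M$, and is Gaussian with variance bounded uniformly in $M$.

The field $u^M$ satisfies \eqref{e:mild} with $Z_t$ replaced by
\[
\tilde Z^M_t=Z^M_t-\int_0^tJ_{t-t'}*(1-\Pi)(u^M_{t'})^2\,\dd t'\,,
\]
where $Z^M$ is defined like $Z$, but from $\Pi\eta^M$ and $\Pi\xi^M$. The Fourier coefficients of $(u^M_{t'})^2$ are bounded in $\|\cdot\|_2$. Hence the integral has norm at most $C\sum|k|m(k)^2$, summed over $k\in(2\pi/M)\Z^2$ with $|k|>M$, and this tends to $0$. The Wiener integrals $Z^M_t(x)$ are bounded in $\|\cdot\|_2$. They converge to $Z_t(x)$ locally uniformly, because their kernels are the periodised and frequency-truncated versions of Schwartz kernels. Therefore
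\[
\sup_{t\le T,\;x\in\R^2}\ee^{-|x|}\,\|\tilde Z^M_t(x)-Z_t(x)\|_2\longrightarrow0\,.
\]
As in the proof of uniqueness, Lemma~\ref{l:Gronwall} applies to $d=\|u^M-u^{M'}\|_2$. It shows that $u^M_t(x)$ is Cauchy in $\|\cdot\|_2$, locally uniformly in $(t,x)$. The limit $u$ is adapted, has the law of $\rho*\eta$ at each time, and satisfies \eqref{e:mild}. The right-hand side of \eqref{e:mild} is a continuous version of it, by \eqref{e:J} and because $\int_0^T\!\int\ee^{-|x|}u_t(x)^2\,\dd x\,\dd t<\infty$ almost surely.
\end{proof}

\section{The generator: proofs}\label{a:gen}

We use the Lumer--Phillips theorem \cite[Theorem II.3.15]{EN}: a densely defined dissipative operator $L$ for which $1-L$ has dense range is closable, and its closure generates a strongly continuous contraction semigroup.

\begin{proof}[Proof of Proposition~\ref{p:gen}]
\emph{Step 1: generation.} Since $A_-=-A_+^*$, the identity \eqref{e:energy} holds on $\cD$. In particular $L$ is dissipative. Suppose that $G=\sum_nG_n$, with $G_n$ in the $n$-th chaos, is orthogonal to $(1-L)\cD$. For $F\in\cD$ in the $n$-th chaos,
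\[
\langle G_n,(1+X+Y)F\rangle=\langle G,(A_++A_-)F\rangle\,,
\]
and the right-hand side is bounded by a multiple of $\|F\|$. Hence $G_n\in\cD$. We may thus test against $G_{\le n}=G_0+\dots+G_n$. With $\sigma_n=\|(1+X+Y)^{1/2}G_{\le n}\|^2$, this gives, by \eqref{e:crude},
\[
\sigma_n=\re\langle G_{n+1},A_+G_n\rangle\lesssim n\,\|G_{n+1}\|\,(\sigma_n-\sigma_{n-1})^{1/2}\,.
\]
If $G\neq0$, then $\sigma_{n-1}>0$ for all large $n$, and for such $n$
\[
\frac1n\lesssim\|G_{n+1}\|\Big(\frac1{\sigma_{n-1}}-\frac1{\sigma_n}\Big)^{1/2}\,.
\]
The right-hand side is summable by Cauchy--Schwarz, while the left-hand side is not. So $G=0$ and Lumer--Phillips applies. The identity \eqref{e:energy} extends to $\Dom(L)$ by closure.

\medskip\noindent\emph{Step 2: It\^o's formula.} By \eqref{e:mild}, for $h\in C_c^\infty$ the process $u_t(h)$ is a semimartingale with drift $\frac12u_t(\Delta h)-\lambda\int u_t^2\,\partial_1\rho^{*2}*h$ and quadratic variation $t\|\nabla\rho*h\|_{L^2}^2$. Let $F$ be a polynomial in finitely many of the variables $\eta(\rho*h)$. By It\^o's formula, the drift of $F[u_t]$ is $(L_0F+AF)[u_t]$. Here $L_0=-(X+Y)$ is the Ornstein--Uhlenbeck generator of the equation with $\lambda=0$, and
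\[
AF=-\lambda\int(\rho*\eta)(x)^2\,\partial_1b_xF\,\dd x\,,
\]
where $b_x$ is the Malliavin derivative in the direction $\rho(x-\cdot)$. Multiplication by $(\rho*\eta)(x)$ is the operator $b_x+b_x^*$, whose square is $(b_x^*)^2+2b_x^*b_x+b_x^2+\|\rho\|_{L^2}^2$. The last two terms contribute total derivatives in $x$. After an integration by parts in the second term, we are left with
\[
A=-\lambda\int(b_x^*)^2\,\partial_1b_x\,\dd x+\lambda\int(\partial_1b_x^*)\,b_x^2\,\dd x\,.
\]
The second operator is minus the adjoint of the first. On kernels,
\[
\widehat{b_xF}(\alpha)=\frac1{2\pi}\int m(p)\,\ee^{\ii p\cdot x}\hat F(\alpha\cup\{p\})\,\dd p\,,\qquad
\widehat{b_x^*F}(\beta)=\frac1{2\pi}\sum_{k\in\beta}m(k)\,\ee^{-\ii k\cdot x}\hat F(\beta\setminus\{k\})\,.
\]
In the first operator, the integral over $x$ imposes $p=k+k'$ and produces a factor $(2\pi)^2$, and each unordered pair $\{k,k'\}$ occurs twice. The resulting coefficient is $-2\lambda(2\pi)^{-1}\,\ii p_1m(p)m(k)m(k')=v(e)$. So $A=A_++A_-$, and $M^F$ is a martingale.

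The functions $\rho*h$ are dense in $H^2(\R^2)$. Hence their symmetrised tensor products are total in the symmetric part of $H^2(\R^{2n})$. As $A_\pm$ are bounded on each chaos, the polynomials above are dense in $\cD$, and thus in $\Dom(L)$, for the graph norm of $L$. Since all the $u_t$ have the same law, the martingale property extends to $\Dom(L)$.

\medskip\noindent\emph{Step 3: the Markov property.} Let $t'<t$ and let $\chi$ be bounded and $\cF_{t'}$-measurable. For $y\ge t'$, the linear functionals $\phi_y(G)=\Exp[\chi\,G[u_y]]$ are uniformly bounded on $\LL^2(\PP)$. By Step 2,
\[
\phi_y(G)=\phi_{t'}(G)+\int_{t'}^y\phi_{y'}(LG)\,\dd y'\qquad\text{for }G\in\Dom(L)\,.
\]
So $y\mapsto\phi_y(G)$ is continuous for $G\in\Dom(L)$, and by density for all $G$. It follows that, for $G\in\Dom(L)$, the function $y\mapsto\phi_y(P_{t-y}G)$ is differentiable on $[t',t]$ with derivative zero. Hence $\Exp[\chi\,G[u_t]]=\Exp[\chi\,(P_{t-t'}G)[u_{t'}]]$, and this extends to all $G\in\LL^2(\PP)$ by density.
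\end{proof}

\begin{thebibliography}{CMOW25}

\bibitem[ABK24]{ABK} S.~Armstrong, A.~Bou-Rabee and T.~Kuusi. Superdiffusive central limit theorem for a Brownian particle in a critically-correlated incompressible random drift. arXiv:2404.01115.

\bibitem[BKS85]{vBKS} H.~van Beijeren, R.~Kutner and H.~Spohn. Excess noise for driven diffusive systems. \emph{Phys. Rev. Lett.} \textbf{54} (1985), 2026--2029.

\bibitem[CET23]{CET} G.~Cannizzaro, D.~Erhard and F.~Toninelli. Weak coupling limit of the anisotropic KPZ equation. \emph{Duke Math. J.} \textbf{172} (2023).

\bibitem[CGT24]{CGT} G.~Cannizzaro, M.~Gubinelli and F.~Toninelli. Gaussian fluctuations for the stochastic Burgers equation in dimension $d\ge2$. \emph{Comm. Math. Phys.} \textbf{405} (2024), article 89.

\bibitem[CKM26]{CKM} G.~Cannizzaro, T.~Klose and Q.~Moulard. Superdiffusive central limit theorem for a class of driven diffusive systems at the critical dimension. arXiv:2601.05945.

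\bibitem[CMT25]{CMT} G.~Cannizzaro, Q.~Moulard and F.~Toninelli. Superdiffusive central limit theorem for the stochastic Burgers equation at the critical dimension. arXiv:2501.00344.

\bibitem[CMOW25]{CMOW} G.~Chatzigeorgiou, P.~Morfe, F.~Otto and L.~Wang. The Gaussian free-field as a stream function: asymptotics of effective diffusivity in infra-red cut-off. \emph{Ann. Probab.} (2025).

\bibitem[DH24]{DGH} D.~De Gaspari and L.~Haunschmid-Sibitz. $(\log t)^{2/3}$-superdiffusivity for the 2d stochastic Burgers equation. \emph{Electron. J. Probab.} \textbf{29} (2024), article 181.

\bibitem[EN00]{EN} K.-J.~Engel and R.~Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.

\bibitem[EK86]{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem[Fal14]{Fal} M.~Falconi. Self-adjointness criterion for operators in Fock spaces. arXiv:1405.6570.

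\bibitem[GIP15]{GIP} M.~Gubinelli, P.~Imkeller and N.~Perkowski. Paracontrolled distributions and singular PDEs. \emph{Forum Math. Pi} \textbf{3} (2015), e6.

\bibitem[Gui72]{Gui} A.~Guichardet. \emph{Symmetric Hilbert Spaces and Related Topics}. Lecture Notes in Mathematics 261, Springer, 1972.

\bibitem[Hai14]{Hai} M.~Hairer. A theory of regularity structures. \emph{Invent. Math.} \textbf{198} (2014), 269--504.

\bibitem[HTV12]{HTV} I.~Horv\'ath, B.~T\'oth and B.~Vet\H{o}. Relaxed sector condition. arXiv:1202.5915.

\bibitem[KV86]{KV} C.~Kipnis and S.~R.~S.~Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} \textbf{104} (1986), 1--19.

\bibitem[LQSY04]{LQSY} C.~Landim, J.~Quastel, M.~Salmhofer and H.-T.~Yau. Superdiffusivity of asymmetric exclusion process in dimensions one and two. \emph{Comm. Math. Phys.} \textbf{244} (2004), 455--481.

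\bibitem[Mou26]{Mou} Q.~Moulard. Superdiffusive invariance principle for the two-dimensional asymmetric simple exclusion process. arXiv:2610.18847.

\bibitem[Nua06]{Nua} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}, second edition. Springer, 2006.

\bibitem[Yau04]{Yau} H.-T.~Yau. $(\log t)^{2/3}$ law of the two dimensional asymmetric simple exclusion process. \emph{Ann. of Math.} \textbf{159} (2004), 377--405.

\end{thebibliography}

\end{document}
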